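\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Period relations by finite differences]{Period relations and the Bernstein--Reznikov invariant by finite differences}
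\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein and Reznikov showed that a regularized integration turns the Hecke period of a cuspidal representation of $\GL(2)$ into its Whittaker period, and that the same procedure for two opposite Whittaker periods produces a global invariant given by an Euler product. We give a short proof of both theorems. One finite difference argument defines the integrals at all places. It uses neither the classification of local representations nor their Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Comparing two periods}
An automorphic representation carries many period functionals, and one can try to pass from one to another by integrating over a subgroup. Developing an idea of J.-L.~Waldspurger \cite{Wa}, J.~Bernstein and A.~Reznikov \cite{BR} made this into a map between one-dimensional spaces of periods. One first integrates at each place, and then multiplies the local maps, using an $L$-function to make sense of the product. The resulting map is called \emph{coherent} if it takes one automorphic period to the other.

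They proved two theorems about a cuspidal representation $\pi$ of $\GL(2)$. The first (Theorem A in Section \ref{hecke}) says that the maps between the Whittaker and Hecke periods are coherent in both directions. The second (Theorem B in Section \ref{opp}) concerns Whittaker periods for opposite unipotent subgroups. Here the unramified local factor is $1-q_\fp^{-1}\tr\Ad(\sigma_\fp)$, where $\sigma_\fp$ is the Satake parameter. The product is regularized by $L(1,\pi,\Ad)$, and its value is an invariant of $\pi$ which measures the failure of coherence. We prove both theorems for any global field and any central character.

\subsection{The local problem}
In both theorems the work is to define and evaluate the integral
\begin{equation}\label{basic}
\int_F\psi(-x)\,\xi\big(\pi\mat1x01v\big)\,dx
\end{equation}
over a local field $F$. Here $\xi$ is equivariant for either the torus or the lower unipotent subgroup, and the integral usually diverges.

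In \cite{BR} this is done in the Kirillov model, with separate arguments for supercuspidal representations, for induced representations and for $F=\br$. For Theorem B the proof also uses the Bessel kernel of the Weyl element and an integral formula for it \cite{S}, a bound for this kernel near zero that comes from germs of orbital integrals \cite{Ba}, \cite{JY}, and the explicit real kernels \cite{BM} together with their asymptotics. (For the kernel over $\bc$, see \cite{Q}.)

We replace all of this by one identity between $2\times2$ matrices. It shows that, in the matrix coefficient in \eqref{basic}, shifting $x$ by a constant has the same effect as changing $v$ by $O(1/x)$. So a high enough finite difference of the matrix coefficient is integrable, and this defines \eqref{basic}. By uniqueness of the Whittaker functional, it then suffices to evaluate \eqref{basic} on a single vector. For Theorem A this is Fourier inversion for a test function. For Theorem B, at an unramified place, it is a sum of two terms.

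\subsection{Earlier work}
The statements and the regularization of the Euler products are due to \cite{BR}. Our global steps follow that paper, and the unfolding is that of Hecke and Jacquet--Langlands \cite{JL}. Fourier inversion is already the mechanism of Theorem A in \cite{BR}, and of related local results in \cite{SV} and \cite{LM3}.

Over a non-archimedean field, defining a Bessel function by a stable integral and uniqueness goes back to D.~Soudry \cite{S}. E.~Lapid and Z.~Mao treat split groups in \cite{LM1}. In \cite[\S2]{LM2}, following \cite{CS}, they use functions which become compactly supported after averaging. The non-archimedean half of our lemma is a rank one form of these ideas. Regularizing an integral by a finite combination of translations is a device of P.~Michel and A.~Venkatesh \cite[\S4.3]{MV}; here it is a discrete version of integration by parts.

What we add is a single short argument covering both subgroups and all local fields, and the observation that with it no theory of Bessel functions is needed.

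\subsection{Structure of the paper}
Section \ref{setup} contains the definitions, the standard results we quote, and the lemma on differences. Sections \ref{hecke} and \ref{opp} prove Theorems A and B. Appendix \ref{ram} treats the Ramanujan cusp form.

\subsubsection{Notations}
Let $k$ be a global field with adele ring $\ba$, and let $G=\GL(2)$. The subgroups $N$, $N^-$ and $A$ consist of the matrices
\[
n(x)=\mat1x01,\qquad n^-(x)=\mat10x1,\qquad \bar y=\mat y001,
\]
and we regard their characters as functions of $x$ or $y$. We fix a non-trivial character $\psi$ of $k\backslash\ba$. For a quasi-character $\chi$ we write $|\chi|=|\cdot|^{\re\chi}$. At a finite place $\fp$, the ring of integers is $\CO_\fp$, a uniformizer is $\varpi_\fp$, and the residue field has $q_\fp$ elements. When the place is fixed we write $F=k_\fp$ and drop the index.

\section{Periods and regularized integration}\label{setup}

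Let $\pi=\otimes\pi_\fp$ be an irreducible cuspidal representation of $G(\ba)$, and let $\phi_v$ be the cusp form attached to a vector $v$. Let $V_\fp$ be the space of smooth vectors of $\pi_\fp$, with spherical vector $e_\fp$ for almost all $\fp$. At an archimedean place $V_\fp$ is a Fr\'echet representation of moderate growth, and functionals are required to be continuous.

\subsection{Periods}
Let $H$ be one of $N$, $N^-$, $A$, and let $\theta$ be a quasi-character of $H(k)\backslash H(\ba)$, non-trivial if $H$ is unipotent. A \emph{local period} $\xi$ assigns to each Haar measure $\mu$ on $H(k_\fp)$ a functional $\xi_\mu\in\Hom_{H(k_\fp)}(V_\fp,\theta_\fp)$, with $\xi_{c\mu}=c\,\xi_\mu$. This is the same as a map to the line of co-invariants used in \cite{BR}, because that line is dual to the line spanned by the Haar measures.

Denote the space of local periods by $P_\fp(H,\theta)$. For unramified data, the \emph{standard} period is the one with $\xi_\mu(e_\fp)=\mu(H(\CO_\fp))$. The global space $P(H,\theta)$ is the restricted tensor product of the local ones with respect to the standard periods. It contains the \emph{automorphic period}, whose value at a measure $\mu=\prod\mu_\fp$ on $H(\ba)$ is
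\[
v\mapsto\int_{H(k)\backslash H(\ba)}\theta^{-1}(h)\,\phi_v(h)\,d\mu(h).
\]
We write $\CW\in P(N,\psi)$ for the Whittaker period and $d_\chi\in P(A,\chi)$ for the Hecke period.

\subsection{Action on periods}\label{action}
Give $k_\fp$ the measure $dx$ which is self-dual for $\psi_\fp$. A non-zero invariant form $\delta$ on $H$, defined over $k$, then determines Haar measures $|\delta|_\fp$. The local map $P_\fp(H,\theta)\to P_\fp(H',\theta')$ is
\begin{equation}\label{localmap}
(I_\fp\xi)_\mu(v)=\int_{H'(k_\fp)}\theta'(h)^{-1}\,\xi_{|\delta|_\fp}(\pi_\fp(h)v)\,d\mu(h).
\end{equation}
For $H'=N$ the integral is defined in Section \ref{reg}.

Suppose that for almost all $\fp$ a map $T_\fp$ takes the standard period to $c_\fp$ times the standard period. We call $\otimes T_\fp$ \emph{absolutely convergent} if $\sum|c_\fp-1|<\infty$. It then defines a map of global period spaces, by taking out the scalar $\prod c_\fp$.

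Replacing $\delta$ by $c\delta$, with $c\in k^\times$, multiplies $I_\fp$ by $|c|_\fp$. Since $\prod|c|_\fp=1$, \emph{none of the global maps below depends on $\delta$}. We use $dx$ on $N$ and $dy/y$ on $A$; the form on $N^-$ is chosen in Section \ref{opp}. In local computations we identify $\xi$ with the functional $\xi_{|\delta|_\fp}$.

\subsection{Standard facts}
We quote the following results, all of which are also used in \cite{BR}.

\smallskip
\noindent(F1) \emph{Uniqueness} (\cite{JL}, \cite{Sh}; for $A$, \cite{Wa}, \cite{AGS}). The spaces $P_\fp(H,\theta)$ are one-dimensional, and $\CW\neq0$. Write $\CW=\otimes\ell_\fp$, and put $W_v(y)=\ell_\fp(\pi_\fp(\bar y)v)$ for $v\in V_\fp$.

\smallskip
\noindent(F2) \emph{Zeta integrals} (\cite{JL}; for archimedean smooth vectors, \cite{J}). The period
\[
Z_{\chi_\fp}(v)=\int_{k_\fp^\times}\chi_\fp^{-1}(y)\,W_v(y)\,d\mu(y)
\]
converges absolutely for $\re\chi_\fp\ll0$. Put $L_\fp(\chi)=L(\frac12,\pi_\fp\otimes\chi_\fp^{-1})$. Then $L_\fp(\chi)^{-1}$ is entire in $\chi$, and $Z^0_{\chi_\fp}=L_\fp(\chi)^{-1}Z_{\chi_\fp}$ extends to an entire family of non-zero elements of $P_\fp(A,\chi)$, standard for unramified data. The product $L(\chi)=\prod L_\fp(\chi)$ over all places converges absolutely for $\re\chi\ll0$ and extends to an entire function.

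\smallskip
\noindent(F3) \emph{The spherical vector} (\cite[Theorem 4.6.5]{Bu}). Let $\pi_\fp$ be unramified with Satake parameter $\sigma_\fp=\diag(\alpha,\beta)$, and let $\psi_\fp$ have conductor $\CO_\fp$. Then the scalar matrix $\varpi$ acts by $\alpha\beta$, and for the standard $\ell_\fp$
\[
W_e(\varpi^j)=q^{-j/2}(\alpha^j+\alpha^{j-1}\beta+\dots+\beta^j)\quad(j\ge0),
\]
while $W_e(\varpi^j)=0$ for $j<0$.

\smallskip
\noindent(F4) \emph{The adjoint $L$-function}. We have $|\alpha/\beta|^{\pm1}\le q^{1/2}$ (\cite{GJ}; for function fields, \cite{Dr}). If the finite set $S$ contains the archimedean and ramified places, then the partial $L$-function $L_S(s,\pi,\Ad)$, formed with the places outside $S$, is finite and non-zero at $s=1$ (\cite{GJ}, \cite{JS}).

\subsection{Regularization}\label{reg}
Let $F$ be any local field. Choose $t\in F$ with $\psi(t)\neq1$, and put
\[
Df(x)=\frac{f(x+t)-f(x)}{\psi(t)-1}.
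\]
For $f\in L^1(F)$, the functions $f$ and $Df$ have the same integral against $\psi(-x)$. So whenever $D^mf\in L^1(F)$ for some $m$, we may define
\begin{equation}\label{regint}
\int^*\psi(-x)f(x)\,dx=\int_F\psi(-x)\,D^mf(x)\,dx .
\end{equation}
Any two admissible pairs $(t,m)$ give the same value, as one sees by applying both operators to $f$. Replacing $f(x)$ by $f(x+b)$ multiplies \eqref{regint} by $\psi(b)$.

\begin{lemma*}
Let $H=A$ or $N^-$, let $\xi\in\Hom_{H(F)}(V,\theta)$, and put $f_v(x)=\xi(\pi(n(x))v)$. There is an $m$ such that $D^mf_v\in L^1(F)$ for all $v\in V$. If $F$ is non-archimedean, $Df_v$ has compact support. The functional $v\mapsto\int^*\psi(-x)f_v(x)\,dx$ belongs to $\Hom_{N(F)}(V,\psi)$.
\end{lemma*}

\begin{proof}
For $(u,r)\in F^\times\times F$ put $z=r(1-u^{-1})$, and define $h\in H(F)$ and $g\in G(F)$ by
\[
h=g=\begin{pmatrix}u^{-1}&0\\0&1\end{pmatrix}\quad(H=A),\qquad
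h=\begin{pmatrix}1&0\\z&1\end{pmatrix},\ \ g=\begin{pmatrix}u^{-1}&0\\z&u\end{pmatrix}\quad(H=N^-).
\]
When $r=1/x$ we have
\begin{equation}\label{matrix}
h\,n(ux)=n(x)\,g .
\end{equation}
Indeed, both sides equal $\mat{1/u}x01$ in the first case and $\mat1{ux}zu$ in the second. The $V$-valued function $\Phi(u,r)=\theta(h)^{-1}\pi(g)v$ is smooth on $F^\times\times F$, and \eqref{matrix} gives $f_v(ux)=\xi\big(\pi(n(x))\Phi(u,1/x)\big)$. Taking $u=1+jt/x$, we obtain for large $x$
\[
(\psi(t)-1)^mD^mf_v(x)=\xi\big(\pi(n(x))v_x\big),
\]
where
\[
v_x=\sum_{j=0}^m(-1)^{m-j}\binom mj\,\Phi\Big(1+\frac{jt}x,\frac1x\Big).
\]
Thus $v_x$ is an $m$-th difference of $\Phi$, with step $t/x$, taken near the point $(1,0)$.

If $F$ is non-archimedean, $\Phi$ is constant near $(1,0)$. So with $m=1$ we have $v_x=0$ for large $x$.

If $F=\br$ or $\bc$, let $\|x\|$ be the Euclidean norm. By moderate growth there are a number $M$ and a continuous seminorm $\nu$ such that $|\xi(\pi(n(x))v')|\le\|x\|^M\nu(v')$ for all $v'\in V$ and $\|x\|\ge1$. An $m$-th difference kills polynomials of degree less than $m$, so Taylor's formula in $u$ gives $\nu(v_x)=O(\|x\|^{-m})$. Hence the continuous function $D^mf_v$ is $O(\|x\|^{M-m})$, and any $m>M+2$ will do. The resulting functional is a pointwise limit of continuous functionals, namely the integrals of $\psi(-x)D^mf_v(x)$ over balls. It is therefore continuous, by the Banach--Steinhaus theorem.

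Equivariance follows from $f_{\pi(n(b))v}(x)=f_v(x+b)$.
\end{proof}

This defines the local maps \eqref{localmap} with $H'=N$.

\subsubsection{Agreement with other regularizations}\label{agree}
These are the same maps as in \cite{BR}. For non-archimedean $F$, that paper takes the limit over growing balls $B$ centered at $0$. Once $B$ contains $t$ and the support of $Df$, we have
\begin{equation}\label{balls}
\int_B\psi(-x)f(x)\,dx=\int_B\psi(-x)Df(x)\,dx=\int^*\psi(-x)f(x)\,dx .
\end{equation}

For $F=\br$ and $H=N^-$, it expands $f$ at infinity and continues the integral of each term analytically in the exponent. Let $f_s$ be such a term, say $x_\pm^s\log^j|x|$ smoothly cut off near $0$. Then $D^mf_s=O(|x|^{\re s-m}\log^j|x|)$ at infinity, locally uniformly in $s$. So \eqref{regint} for $f_s$ is entire in $s$, and it is the ordinary integral for $\re s<-1$. It is therefore that analytic continuation. For $H=A$, agreement with continuation in $\chi$ will be visible in \eqref{inverse}, which is entire in $\chi$.

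\section{Whittaker and Hecke periods}\label{hecke}

\subsection{Local maps}
Formula \eqref{localmap} gives two maps,
\[
I_\fp:P_\fp(N,\psi)\to P_\fp(A,\chi),\qquad J_\fp:P_\fp(A,\chi)\to P_\fp(N,\psi).
\]
The first is the zeta integral, so it is meromorphic in $\chi$ and
\begin{equation}\label{direct}
I_\fp(\ell_\fp)=L_\fp(\chi)\,Z^0_{\chi_\fp}.
\end{equation}
The second is defined for every $\chi$ by the Lemma.

\begin{proposition*}
For every place $\fp$ and every $\chi$,
\begin{equation}\label{inverse}
J_\fp(Z^0_{\chi_\fp})=L_\fp(\chi)^{-1}\,\ell_\fp .
\end{equation}
\end{proposition*}

\subsection{Global maps and automorphic periods}
The vectors $Z^0_\chi=\otimes Z^0_{\chi_\fp}$ form a holomorphic frame of the lines $P(A,\chi)$. Meromorphic continuation of maps is understood in this frame. For a finite set of places $S$, put $L_S(\chi)=L(\chi)\prod_{\fp\in S}L_\fp(\chi)^{-1}$.

\begin{thmA}[{\cite[\S\S3.2--3.3]{BR}}]
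The products $I=\otimes I_\fp$ and $J=\otimes J_\fp$ converge absolutely for $\re\chi\ll0$, are independent of the choice of forms, and continue meromorphically to all Hecke quasi-characters $\chi$. Moreover:
\begin{enumerate}
\item $J\circ I=\mathrm{id}$, as meromorphic families.
\item $I(\CW)=d_\chi$ for every $\chi$.
\item If $L_S(\chi)\neq0$ for some finite $S$, then $J$ is regular at $\chi$ and $J(d_\chi)=\CW$.
\end{enumerate}
\end{thmA}

\subsection{Proofs}

\subsubsection{Proof of the Proposition}
By the Lemma, both sides of \eqref{inverse} are Whittaker functionals. By (F1), it is enough to compare them on one vector $v$ with $\ell(v)\neq0$. We use the relation
\begin{equation}\label{shift}
W_{\pi(n(x))v}(y)=\psi(xy)\,W_v(y).
\end{equation}
Take $v_0$ with $\ell(v_0)\neq0$, and $\eta\in C_c^\infty(F^\times)$ with $\eta(1)=1$. Write $\eta(y)=\int\varphi(x)\psi(xy)\,dx$ with $\varphi$ a Schwartz--Bruhat function, and put $v=\int\varphi(x)\pi(n(x))v_0\,dx$. This is a finite sum if $F$ is non-archimedean, and converges in $V$ by moderate growth otherwise. By \eqref{shift}, $W_v=\eta W_{v_0}$. So $\ell(v)\neq0$, and
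\[
\rho(y)=\chi^{-1}(y)\,|y|^{-1}\,W_v(y)
\]
is a test function on $F$ for every $\chi$. The zeta integral of $\pi(n(x))v$ therefore converges for every $\chi$, and by \eqref{shift}
\[
Z^0_\chi(\pi(n(x))v)=L_\fp(\chi)^{-1}\int_F\rho(y)\psi(xy)\,dy .
\]
This function of $x$ is integrable. By Fourier inversion, its integral against $\psi(-x)$ is $L_\fp(\chi)^{-1}\rho(1)=L_\fp(\chi)^{-1}\ell(v)$.\qed

\subsubsection{Proof of Theorem A}
Multiplying \eqref{direct} and \eqref{inverse} over all places gives, for $\re\chi\ll0$,
\begin{equation}\label{global}
I(\CW)=L(\chi)\,Z^0_\chi,\qquad J(Z^0_\chi)=L(\chi)^{-1}\,\CW .
\end{equation}
With (F2), this proves convergence, continuation and (1). Independence of the forms was shown in Section \ref{action}.

The measure $dx$ gives $k\backslash\ba$ volume one, so the Fourier expansion of a cusp form reads $\phi_v(\bar y)=\sum_{\gamma\in k^\times}\CW(\pi(\bar\gamma\bar y)v)$. For $v=\otimes v_\fp$ and $\re\chi\ll0$ it follows that
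\[
d_\chi(v)=\int_{\ba^\times}\chi^{-1}(y)\,\CW(\pi(\bar y)v)\,d\mu(y)=\prod_\fp Z_{\chi_\fp}(v_\fp)=L(\chi)\,Z^0_\chi(v),
\]
the integral being absolutely convergent by (F2)--(F4). The left side is entire because cusp forms decay rapidly. Hence $d_\chi=L(\chi)Z^0_\chi$ for all $\chi$, which is (2).

Finally, each $L_\fp(\chi)^{-1}$ is entire, so $L_S(\chi)\neq0$ implies $L(\chi)\neq0$. Now (3) follows from \eqref{global}.\qed

\section{Opposite Whittaker periods}\label{opp}

Let $\psi'$ be a second non-trivial character of $k\backslash\ba$, and let $\CW^-\in P(N^-,\psi')$ be the automorphic period. Define $a\in k^\times$ by $\psi'(x)=\psi(ax)$, and put $w=\mat0a10$. Then
\[
w\,n^-(x)\,w^{-1}=n(ax),
\]
so conjugation by $w$ identifies $(N^-,\psi')$ with $(N,\psi)$. On $N^-$ we use the form $a\,dx$, which corresponds to the form $dx$ on $N$. The period corresponding to $\ell_\fp$ is then $\ell^-_\fp=\ell_\fp\circ\pi_\fp(w)$.

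Call a finite place \emph{good} if $\pi_\fp$ is unramified, $\psi_\fp$ has conductor $\CO_\fp$, and $a\in\CO_\fp^\times$. At a good place $w\in G(\CO_\fp)$, so $\ell_\fp^-$ is standard when $\ell_\fp$ is.

\subsection{Local map}

\begin{proposition*}
At every place, \eqref{localmap} defines a map $I^-_\fp:P_\fp(N^-,\psi')\to P_\fp(N,\psi)$, and $I_\fp^-(\ell^-_\fp)=\lambda_\fp\ell_\fp$ for a scalar $\lambda_\fp$ depending only on the local data. At a good place,
\begin{equation}\label{unram}
\lambda_\fp=1-q_\fp^{-1}\tr\Ad(\sigma_\fp).
\end{equation}
\end{proposition*}

\subsection{Global map and the invariant}

\begin{thmB}[{\cite[\S\S4.2--4.3]{BR}}]
Let $S$ be a finite set outside which all places are good. The product
\[
I^-=L_S(1,\pi,\Ad)^{-1}\ \bigotimes_{\fp\in S}I^-_\fp\ \otimes\ \bigotimes_{\fp\notin S}L(1,\pi_\fp,\Ad)\,I^-_\fp
\]
converges absolutely. It defines a map $P(N^-,\psi')\to P(N,\psi)$ which depends neither on $S$ nor on the form on $N^-$. We have $I^-(\CW^-)=\lambda(\pi,\psi,\psi')\,\CW$, where
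\begin{equation}\label{product}
\lambda(\pi,\psi,\psi')=L_S(1,\pi,\Ad)^{-1}\prod_{\fp\in S}\lambda_\fp\ \prod_{\fp\notin S}\lambda_\fp\,L(1,\pi_\fp,\Ad).
\end{equation}
\end{thmB}

\subsection{Proofs}

\subsubsection{Proof of the Proposition}
The first assertion follows from the Lemma and (F1). At a good place, normalize $\ell(e)=1$ and put $f(x)=\ell^-(\pi(n(x))e)$, so that $\lambda_\fp=\int^*\psi(-x)f(x)\,dx$. We have $f=1$ on $\CO$. For $|x|>1$ use the decomposition
\[
n(x)=n^-(x^{-1})\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}\begin{pmatrix}x^{-1}&1\\-1&0\end{pmatrix}.
\]
Here $\psi'(x^{-1})=1$, and both the last factor and $w$ fix $e$. Hence $f(x)=\ell(\pi(\diag(x^{-1},x))e)$, which depends only on $|x|$.

The integral of $\psi(-x)$ is $1$ over $\CO$, is $-1$ over the shell $|x|=q$, and is $0$ over each larger shell. So \eqref{balls} and (F3) give
\[
\lambda_\fp=1-f(\varpi^{-1})=1-\frac{W_e(\varpi^2)}{\alpha\beta}=1-\frac1q\Big(\frac\alpha\beta+1+\frac\beta\alpha\Big).
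\]
This is \eqref{unram}.\qed

\subsubsection{Proof of Theorem B}
At a good place put $b_\fp=\tr\Ad(\sigma_\fp)$. The eigenvalues of $\Ad(\sigma_\fp)$ are $\alpha/\beta$, $1$ and $\beta/\alpha$, so
\[
L(1,\pi_\fp,\Ad)^{-1}=1-b_\fp q_\fp^{-1}+b_\fp q_\fp^{-2}-q_\fp^{-3}.
\]
Together with \eqref{unram}, this gives
\begin{equation}\label{ratio}
\lambda_\fp L(1,\pi_\fp,\Ad)=1-(b_\fp q_\fp^{-2}-q_\fp^{-3})\,L(1,\pi_\fp,\Ad).
\end{equation}
By (F4), $|b_\fp|\le3q_\fp^{1/2}$ and $|L(1,\pi_\fp,\Ad)|\le(1-q_\fp^{-1/2})^{-3}$. So \eqref{ratio} is $1+O(q_\fp^{-3/2})$, and the product converges absolutely. Adding a place to $S$ only moves its factor $L(1,\pi_\fp,\Ad)$ into $L_S(1,\pi,\Ad)^{-1}$. Independence of the form was shown in Section \ref{action}.

Since $w\in G(k)$, we have $\phi_v(n^-(x))=\phi_v(n(ax)w)$. Therefore
\[
\CW^-(v)=\int_{k\backslash\ba}\psi(-ax)\,\phi_v(n(ax)w)\,dx=\CW(\pi(w)v),
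\]
that is, $\CW^-=\otimes\ell^-_\fp$. Applying $I^-$ to this tensor product gives \eqref{product}.\qed

\appendix
\section{The Ramanujan cusp form}\label{ram}

The archimedean factor in the example of \cite{BR} can also be computed from a single vector. Let $k=\mathbb Q$, let $\psi_\infty(x)=e^{2\pi ix}$, and let $\pi_\Delta$ be generated by $\Delta(z)=\sum\tau(n)e^{2\pi inz}$. Take $a=\pm1$, so that all primes are good. Then $b_p=\tau(p)^2p^{-11}-1$ and $\lambda_p=1-\tau(p^2)p^{-12}$.

Let $v$ be the vector of weight $12$ at the real place. The Fourier expansion of $\Delta$ shows that, up to a constant,
\[
\ell(\pi_\infty(g)v)=(\det g)^6\,(ci+d)^{-12}\,e^{2\pi i\,g(i)}\qquad\text{for } g=\mat{*}{*}cd,\ \det g>0,
\]
and that $\ell(\pi_\infty(g)v)=0$ for $\det g<0$. We apply this to $g=wn(x)=\mat0a1x$.

For $a=1$ the integrand vanishes. Thus $\lambda(\pi_\Delta,\psi,\psi)=0$, and $I^-$ is not coherent.

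For $a=-1$, put $z=x+i$ and divide by $\ell(v)=e^{-2\pi}$. We get the integral familiar from Petersson's formula:
\[
\lambda_\infty=\int_{\im z=1}z^{-12}e^{-2\pi i(z+1/z)}\,dz=\sum_{j\ge0}\frac{(-2\pi i)^{12+2j}}{j!\,(11+j)!}=2\pi J_{11}(4\pi).
\]
Here we expanded $e^{-2\pi i/z}$ and took the residue of each term at $0$, and $J_{11}$ is the classical Bessel function. With this factor, \eqref{product} is the number estimated in \cite[Appendix A]{BR} as $4.32\ldots$

A lower bound follows by hand from the two constants recorded there, $2\pi J_{11}(4\pi)=1.83\ldots$ and $L_{\{\infty\}}(1,\pi_\Delta,\Ad)=0.63\ldots$, which we have not recomputed. By Deligne's theorem \cite{De}, $-1\le b_p\le3$ and $0<L(1,\pi_p,\Ad)\le(1-p^{-1})^{-3}$. For $p=2,3,5,7$ we have $\tau(p)=-24$, $252$, $4830$, $-16744$. In each case $b_p<0$, so \eqref{ratio} exceeds $1$. For $p\ge11$ it is at least $1-4p^{-2}$. The sum of $n^{-2}$ over odd $n\ge11$ is less than $1/20$, so the product of all the factors \eqref{ratio} is at least $4/5$. Hence $\lambda(\pi_\Delta,\psi,\psi^{-1})>2$.

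\end{document}
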